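\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\fa{\mathfrak a}
\def\fB{\mathfrak B}
\def\G{\Gamma}
\def\La{\Lambda}
\def\ka{\kappa}
\def\s{\sigma}
\def\g{\gamma}
\def\e{\varepsilon}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\ov{\overline}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title[Generic Points for Horospherical Actions]{The Generic Points for Horospherical Actions on Anosov Homogeneous Spaces}
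\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\G$ be a Zariski dense Borel Anosov subgroup of a semisimple group $G$. In higher rank, the horospherical action on the minimal set of $\G\backslash G$ has a continuum of ergodic invariant Radon measures. We determine which orbits equidistribute along norm balls, and for which measure. An orbit equidistributes exactly when the Cartan projections along the associated ray in $\G$ have a limiting direction in the interior of the limit cone.
\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Generic Points}
Let $G=KAN$ be an Iwasawa decomposition of a connected semisimple real algebraic group without compact factors, and let $\G<G$ be discrete. The horospherical group $N$ acts on $\G\backslash G$ on the right.

We average over norm balls. Fix non-trivial irreducible real representations $(\rho_i,V_i)$, $1\le i\le k$, with finite common kernel, Euclidean norms on the spaces $\End(V_i)$, and continuous positive functions $r_i(T)$ which tend to infinity with $T$. Set
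$$
B_T:=\{n\in N:\|\rho_i(n)\|\le r_i(T)\text{ for all }i\}.
$$
In $\SL_d(\R)$ one can take the upper triangular unipotent matrices of norm at most $T$. In $\SL_2(\R)\times\SL_2(\R)$ one gets centered rectangles in $N=\R^2$, whose sides may grow at unrelated rates.

We say that $x\in\G\backslash G$ is {\em generic} for a non-zero Radon measure $m$ if
$$
\frac{\int_{B_T}f_1(xn)\,dn}{\int_{B_T}f_2(xn)\,dn}\xrightarrow[T\to\infty]{}\frac{m(f_1)}{m(f_2)}
\quad\text{whenever }f_1,f_2\in C_c(\G\backslash G),\ m(f_2)\ne0 .
$$
The equidistribution problem is to find the generic points and their measures.

\subsection*{Horospherical Actions}
For lattices, equidistribution theorems go back to Furstenberg \cite{F}, Dani \& Smillie \cite{DS} and Ratner \cite{Ra}. For convex cocompact groups of real hyperbolic isometries, every non-closed horosphere equidistributes for one and the same measure (Burger \cite{Bu}, Roblin \cite{Ro}, Schapira \cite{Sch}, Mohammadi \& Oh \cite{MO}).

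The higher rank counterparts of convex cocompact groups are the Anosov groups. For these, Edwards, Lee \& Oh \cite{ELO} introduced a continuum of invariant measures. Lee \& Oh \cite{LO1,LO2} found their ergodic components, and Choi \& Kim \cite{CK} recently showed that the minimal set carries no other ergodic invariant Radon measures.

Less is known about individual orbits. The local mixing and equidistribution theorems of \cite{Sam,ELO,CS} concern translates by diagonal elements within $O(\sqrt t)$ of a fixed ray. Landesberg, Lee, Lindenstrauss \& Oh \cite{LLLO} treat, in products of rank one groups, the points which recur under a one-parameter diagonal flow. They show that these points carry no invariant Radon measure when the rank exceeds three. We know of no description of the generic points in any higher rank Anosov example. Even their existence is not automatic, because the ratio ergodic theorem can fail along balls in non-abelian nilpotent groups \cite{Ho}.

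We solve the problem on the minimal set, for Borel Anosov groups in every rank.

\subsection*{Anosov Subgroups}
Let $\fa=\log A$, with a Weyl invariant Euclidean norm, and let $\fa^+$ be the closed chamber on which the roots of $N$ are non-negative. The Cartan projection $\ka:G\to\fa^+$ is defined by $g\in Ke^{\ka(g)}K$, and the Jordan projection is $\lambda(g)=\lim\ka(g^n)/n$. Put $M=Z_K(A)$, $P=MAN$, $\cF=G/P$ and $g^+=gP$.

Throughout, $\G$ is torsion free, Zariski dense and {\em Borel Anosov}. The last condition means that $\G$ is finitely generated, with word length $|\cdot|$, and that for some $C>0$
\begin{equation}\label{anosov}
\alpha(\ka(\g))\ge C^{-1}|\g|-C\quad\text{for all $\g\in\G$ and all simple roots }\alpha .
\end{equation}
Zariski dense Hitchin groups, Schottky groups, and self-joinings of convex cocompact groups are examples. Such a group is word hyperbolic, and its boundary is identified with its limit set $\La\subset\cF$ \cite{KLP,GGKW,BPS}. Our phase space is the unique $P$--minimal subset of $\G\backslash G$,
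$$
\cE:=\{\G g:g^+\in\La\}.
$$

Given $x=\G g\in\cE$, let $\g(0)=e,\g(1),\g(2),\ldots$ be a geodesic ray in $\G$ which ends at $g^+$. The {\em asymptotic direction} of $x$ is
$$
\Xi(x):=\lim_{t\to\infty}\frac{\ka(\g(t))}{\|\ka(\g(t))\|},
$$
when the limit exists. It does not depend on the choice of $g$ or of the ray. The {\em limit cone} $\cL$ is the closure of the union of the rays $\R_+\lambda(\g)$, $\g\in\G$.

\subsection*{Burger--Roblin Measures}
The Iwasawa cocycle $\s:G\times\cF\to\fa$ is defined by $gk\in Ke^{\s(g,k^+)}N$ for $k\in K$. Given $\psi\in\fa^*$, a measure $\nu$ on $\La$ is {\em $\psi$--conformal} if $\nu(hE)=\int_Ee^{-\psi(\s(h,\xi))}d\nu(\xi)$ for all $h\in\G$ and Borel $E$. For a unit vector $w$, Quint's growth indicator $\psi_\G(w)$ is the infimum of those $s$ for which $\sum_{\ka(\g)\in\cD}e^{-s\|\ka(\g)\|}$ converges for some open cone $\cD\ni w$. We use the following published results.
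\begin{enumerate}
\item[(F1)] $\cL$ is convex with non-empty interior, and $\lambda(\G)$ generates a dense subgroup of $\fa$ \cite{Be1,Be2}.
\item[(F2)] For each unit vector $u\in\inte\cL$ there is a unique linear form $\psi_u\ge\psi_\G$ with $\psi_u(u)=\psi_\G(u)$. At all other unit vectors $\psi_u>\psi_\G$ \cite{PS,LO1}.
\item[(F3)] A $\psi$--conformal probability measure on $\La$ exists iff $\psi=\psi_u$ for such a $u$. It is then unique, and we call it $\nu_u$ \cite{Q,LO1}.
\item[(F4)] $\nu_u$ vanishes on every proper algebraic subvariety of $\cF$ \cite{KO}.
\end{enumerate}
Lift $\nu_u$ to an $M$--invariant measure $\wt\nu_u$ on $K$. In the coordinates $g=ke^vn$, the measure $e^{\psi_u(v)}d\wt\nu_u(k)\,dv\,dn$ is left $\G$--invariant. It descends to the $MN$--invariant {\em Burger--Roblin measure} $m_u$ on $\cE$.
\begin{enumerate}
\item[(F5)] $\cE$ is a finite disjoint union of closed sets $Y$ which are minimal for $M^\circ AN$. Each $m_{u,Y}:=m_u|_Y$ is non-zero and $N$--ergodic \cite{GR,LO2}.
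\end{enumerate}

\subsection*{Main Result}
Let $x\in\cE$, and let $Y$ be the set in (F5) which contains $x$.

\begin{thm}\label{main}
The point $x$ is generic for some non-zero Radon measure $m$ iff $\Xi(x)$ exists and belongs to $\inte\cL$. When this happens, $m$ is a multiple of $m_{\Xi(x),Y}$.
\end{thm}

The measure $m$ is not assumed to be ergodic or invariant, and the classification in \cite{CK} is not used. The answer does not involve $\rho_i$ or $r_i$. For example, changing the eccentricity of the rectangles in $\R^2$ cannot change the limit. We also describe the behavior along every sequence $T_j\to\infty$ (propositions \ref{converse} and \ref{direct}).

\begin{cor}\label{cor}
For every $u$ and $Y$, $m_{u,Y}$--almost every point is generic for $m_{u,Y}$. If $\dim\fa\ge2$, then the points which are generic for no measure form a residual subset of $\cE$.
\end{cor}

\subsection*{The Proof}
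The model for theorem \ref{main} is the theorem of Sarig \& Schapira \cite{SS} on horocycle flows on $\mathbb Z^d$--covers of compact surfaces (see also \cite{DoS} for the infinite staircase). The main idea is theirs too. One cuts blocks out of a long word and repairs the cuts with short bridges. This operation has bounded distortion, so it lets information about a compact part of the space control blocks anywhere in the word. Averaging over the blocks then gives the direction of the whole word.

In \cite{SS} this idea gives one implication, and the other one comes from harmonic analysis. Here we operate directly on the group, and keep track of the empirical distribution of the cuts. The distortion bound then becomes an exact identity, which identifies the limit measure. A second operation on blocks gives compactness. We need no symbolic coding and no local limit theorem.

Three more ideas are borrowed. Proving a ratio limit theorem by counting local modifications with multiplicity goes back to Chung \& Erd\H{o}s \cite{CE} and Kesten \cite{Ke}. The passage from quasi-invariance under translations to conformal measures is as in \cite{ANSS}. Recording both ends of a group element is Roblin's device \cite{Ro}.

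\subsection*{Notational Convention}
Measures converge vaguely. We write $n^y:=e^{-y}ne^y$ for $n\in N$, $y\in\fa$. Implied constants may depend on the data fixed above, on $x$, and on the test functions and compact sets under discussion.

\section{Preparations: From Horospheres to Words}

\subsection*{Generalities}
Let $w_0\in K$ represent the longest Weyl element, and put $\iota=-\mathrm{Ad}(w_0)$ and $g^-=gw_0P$. We have $\ka(g^{-1})=\iota\ka(g)$ and
$$
\|\ka(g_1gg_2)-\ka(g)\|\le\|\ka(g_1)\|+\|\ka(g_2)\|.
$$
With \eqref{anosov} this gives $\|\ka(\g)\|\asymp|\g|$ for long $\g$. Two flags are {\em transverse} if they have the form $g^+,g^-$. The map $n\mapsto(gn)^-$ is an algebraic isomorphism from $N$ onto the Zariski open set of flags transverse to $g^+$.

Let $\ov\G=\G\cup\La$ be the Gromov compactification. The action of $\G$ on $\La$ is minimal. Distinct points of $\La$ are transverse, and if $\g_j=k_je^{\ka(\g_j)}l_j$ $(k_j,l_j\in K)$ tends to $\xi\in\La$, then $k_j^+\to\xi$ \cite{GGKW,BPS}. Define
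$$
\Omega:=\ov\G{}^2\setminus\{(\xi,\xi):\xi\in\La\}.
$$
A subset of $\G^2$ is relatively compact in $\Omega$ iff the Gromov product $(a|b)=\frac12(|a|+|b|-|a^{-1}b|)$ is bounded on it. Let $Q_0\subset\Omega$ be the closure of $\{(a,b)\in\G^2:(a|b)=0\}$. For $a,b\in\G$ put
$$
[a,b]:=\ka(a^{-1})+\ka(b)-\ka(a^{-1}b).
$$
The next lemma is standard.

\begin{lem}\label{basic}
\begin{enumerate}
\item Suppose $\g_j\to\xi\in\La$ and $\g_j^{-1}\to\eta$. If $\zeta_j\in\cF$ converges to a flag transverse to $\eta$, then $\g_j\zeta_j\to\xi$.
\item $[\cdot,\cdot]$ extends to a continuous proper map $\Omega\to\fa$, and $\s(h,\xi)=\ka(h)-[h^{-1},\xi]$ for $h\in\G$, $\xi\in\La$.
\item If $h\ne e$ has attracting and repelling points $\xi_h^+,\xi_h^-$, then $\s(h,\xi_h^+)=\lambda(h)$, and $\ka(h^n)-n\lambda(h)$ is bounded for $n\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1) we have $k_j^+\to\xi$ and $(l_j^{-1})^-\to\eta$. So $l_j\zeta_j$ stays in a compact set of flags transverse to $w_0P$, and $e^{\ka(\g_j)}$ contracts this set to $P$.

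For (2) we use the Tits representations $\pi_\alpha$ (see \cite{BQ}). Their highest weights $\varpi_\alpha$ form a basis of $\fa^*$, and their highest weight spaces are lines, spanned by unit vectors $e_\alpha$. For suitable inner products,
$$
\varpi_\alpha(\ka(g))=\log\|\pi_\alpha(g)\|,\qquad \varpi_\alpha(\s(g,k^+))=\log\|\pi_\alpha(gk)e_\alpha\| .
$$
By \eqref{anosov}, $\pi_\alpha(e^{\ka(\g)})/\|\pi_\alpha(\g)\|$ tends to the orthogonal projection on $\R e_\alpha$ as $\g\to\infty$. Hence, if $a\to k_1^+\in\La$ and $b\to k_2^+\in\La$, then
$$
e^{-\varpi_\alpha([a,b])}\to|\langle\pi_\alpha(k_1w_0)e_\alpha,\pi_\alpha(k_2)e_\alpha\rangle| .
$$
This is positive if the two flags are transverse, and zero if they are equal. If $a=h^{-1}$ is fixed, the limit is $\|\pi_\alpha(hk_2)e_\alpha\|/\|\pi_\alpha(h)\|$. The case of fixed $b$ follows from $[b,a]=\iota[a,b]$.

Part (3) follows from $n\s(h,\xi_h^+)=\ka(h^n)-[h^{-n},\xi_h^+]$ and $h^{-n}\to\xi_h^-\ne\xi_h^+$.
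\end{proof}

We set $\s(h,b):=\ka(hb)-\ka(b)$ for $b\in\G$. By (2), this extends $\s(h,\cdot)$ continuously to $\ov\G$. Since $Q_0$ is compact, we also get
\begin{equation}\label{add}
\ka(\g_1\g_2)=\ka(\g_1)+\ka(\g_2)+O(1)\quad\text{when }|\g_1\g_2|=|\g_1|+|\g_2| .
\end{equation}
Finally, let $u\in\inte\cL$ be a unit vector and $\cD\ni u$ an open cone. Then
\begin{equation}\label{offcone}
\sum_{h\in\G:\ \ka(h)\notin\cD}e^{-\psi_u(\ka(h))}<\infty .
\end{equation}
Indeed, by (F2) each unit vector outside $\cD$ lies in an open cone over which this series converges, and finitely many such cones suffice.

\subsection*{Bridges}
No point of $\La$ is fixed by all of $\G$. So for every $(a,b)\in\ov\G{}^2$ there is $s\in\G$ with $(a,sb)\in\Omega$. By compactness, there are a finite set $\fB\subset\G$ of {\em bridges} and a compact set $Q_1\subset\Omega$ such that
\begin{equation}\label{bridge}
\text{for all $a,b\in\ov\G$ there is $s\in\fB$ with }(a,sb)\in Q_1 .
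\end{equation}
For $a,b\in\G$ let $a*b:=asb$, where $s\in\fB$ is chosen so that $(a^{-1},sb)\in Q_1$. Then
\begin{equation}\label{glue}
\ka(a*b)=\ka(a)+\ka(b)+O(1),\qquad|a*b|=|a|+|b|+O(1).
\end{equation}
Repeated $*$--products are evaluated from left to right.

\subsection*{Renormalization}
We first relate Iwasawa coordinates to the two ends of a word. Suppose $g_\infty^+\in\La$. For $\eta\in\La\setminus\{g_\infty^+\}$, define $n_\eta\in N$ and $\beta(\eta)\in\fa$ by
$$
(g_\infty n_\eta)^-=\eta,\qquad\beta(\eta):=\s(g_\infty,P)-[\eta,g_\infty^+].
$$

\begin{lem}\label{iwasawa}
Let $g_j\to g_\infty$ with $g_j^+\in\La$. Let $h_j\in\G$ satisfy $h_j\to\xi\in\La$ and $h_j^{-1}\to\eta\ne g_\infty^+$. Write $h_jg_j=k_je^{v_j}n_j^{-1}$ in $KAN$. Then
$$
k_j^+\to\xi,\qquad v_j-\ka(h_j)\to\beta(\eta),\qquad n_j\to n_\eta .
$$
Consequently, if $g$ is bounded, $g^+\in\La$, and $(h^{-1},g^+)$ stays in a compact subset of $\Omega$, then $n$ and $v-\ka(h)$ are bounded in the decomposition $hg=ke^vn^{-1}$.
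\end{lem}
\begin{proof}
We have $k_j^+=h_jg_j^+$ and
\begin{equation}\label{vh}
v_j=\ka(h_j)-[h_j^{-1},g_j^+]+\s(g_j,P).
\end{equation}
So lemma \ref{basic} gives the first two limits. The flags $k_j^-$ converge to a flag transverse to $\xi$. Therefore $(g_jn_j)^-=h_j^{-1}k_j^-\to\eta$, which is the third limit. The last assertion follows by passing to subsequences.
\end{proof}

From now on fix $x=\G g\in\cE$ and a ray $\g(t)$ to $g^+$. Put
$$
y(t):=\ka(\g(t)),\qquad g(t):=\g(t)^{-1}ge^{y(t)},\qquad\omega_T(f):=\int_{B_T}f(xn)\,dn .
$$
By \eqref{anosov}, $n^{y(t)}\to e$ uniformly on compact subsets of $N$.

Let $\chi_i$ be the highest restricted weight of $\rho_i$, so that $\|\rho_i(\cdot)\|\asymp e^{\chi_i(\ka(\cdot))}$. It is a non-zero combination of simple roots with non-negative coefficients. By \eqref{anosov} and \eqref{add}, the numbers $s_i(t):=\chi_i(y(t)+\iota y(t))$ satisfy
\begin{equation}\label{linear}
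C^{-1}(t'-t)-C\le s_i(t')-s_i(t)\le C(t'-t)\qquad(t'>t).
\end{equation}
Define
$$
t(T):=\min\{t:s_i(t)\ge\log r_i(T)\text{ for some }i\}.
$$
Then $t(T)\to\infty$. By \eqref{linear} and the continuity of the $r_i$, the range of $t(\cdot)$ has bounded gaps.

\begin{lem}\label{local}
\begin{enumerate}
\item The sequence $g(t)$ is bounded, and its limit points $g_\infty$ satisfy $g_\infty^\pm\in\La$.
\item For every compact $Q\subset\G\backslash G$ there is a compact $N_Q\subset N$ such that, for all large $T$, if $n\in B_T$ and $xn\in Q$, then $n^{y(t(T))}\in N_Q$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $g=ke^vn_*$, and let $l_t\in K$ be the $K$--component of $\g(t)^{-1}k$. Then $\g(t)l_t=ke^{v_t}n_t^{-1}$ for some $v_t,n_t$, and $(\g(t)^{-1},l_t^+)\in Q_0$. By lemma \ref{iwasawa}, $n_t$ and $v_t-y(t)$ are bounded, and the limit points of $(l_tn_t)^-$ lie in $\La$. Now use
$$
g(t)=l_tn_te^{v+y(t)-v_t}n_*^{y(t)} .
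$$

(2) Let $t=t(T)$, and write $gn=\g q$ with $\g\in\G$ and $q$ bounded. Then $\ka(n)=\ka(\g)+O(1)$. Also $\s(\g^{-1},g^+)=O(1)$, because $\g^{-1}g=qn^{-1}$.

Let $\g(r)$ be a point of the ray closest to $\g$, and write $\g=\g(r)w$. By hyperbolicity, the pairs $(\g(r)^{-1},w)$ and $(w,\g(r)^{-1}g^+)$ lie in a fixed compact subset of $\Omega$. Lemma \ref{basic} and the cocycle identity give
$$
\ka(\g)=y(r)+\ka(w)+O(1),\qquad\s(\g^{-1},g^+)=\ka(w^{-1})-y(r)+O(1).
$$
Hence $\ka(n)=y(r)+\iota y(r)+O(1)$. Since $n\in B_T$, we get $s_i(r)\le\log r_i(T)+O(1)$ for all $i$. By \eqref{linear}, $r\le t+O(1)$.

So the ray from $\g$ to $g^+$ passes within bounded distance of $\g(t)$. In other words, for $h:=\g^{-1}\g(t)$ the pair $(h^{-1},g(t)^+)$ stays in a compact subset of $\Omega$. If $q=k_qe^{v_q}n_q^{-1}$, then
$$
hg(t)=qn^{-1}e^{y(t)}=k_qe^{v_q+y(t)}\bigl(n^{y(t)}n_q^{y(t)}\bigr)^{-1}.
$$
By lemma \ref{iwasawa}, $n^{y(t)}n_q^{y(t)}$ is bounded. Thus $n^{y(t)}$ is bounded.
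\end{proof}

Given $T_j\to\infty$, put $t_j=t(T_j)$, $y_j=y(t_j)$ and $g_j=g(t_j)$. The renormalized ball is
$$
D_j:=\{n^{y_j}:n\in B_{T_j}\}=\{n:\|L_{ij}\rho_i(n)\|\le1\text{ for all }i\},
$$
where $L_{ij}$ is $r_i(T_j)^{-1}$ times conjugation by $\rho_i(e^{y_j})$ on $\End(V_i)$. The norm of this conjugation is $O(e^{s_i(t_j)})$, so the maps $L_{ij}$ are bounded.

Call $(T_j)$ {\em reduced} if $y_j/\|y_j\|$, $g_j$ and all the $L_{ij}$ converge. Every sequence has a reduced subsequence. For a reduced sequence we write $g_\infty=\lim g_j$. The functions $\|L_{ij}\rho_i(n)\|^2$ then converge, uniformly on compact sets, to polynomials $p_i$ on $N$ with $p_i(e)=0$.

\subsection*{Unfolding}
For $y\in\fa$ define
$$
Z(y,R):=\#\{\g\in\G:\|\ka(\g)-y\|\le R\},\qquad
\Theta_y:=\sum_{\g\in\G}\delta_{(\g,\,\g^{-1},\,\ka(\g)-y)} .
$$
The second object is a Radon measure on $\ov\G{}^2\times\fa$. For a unit vector $u\in\inte\cL$, let $\check\nu_u=\nu_{\iota u}$ be the $\psi_u\circ\iota$--conformal probability measure, and put
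$$
\Pi_u:=\nu_u\otimes\check\nu_u\otimes e^{\psi_u(v)}dv .
$$

Let $(T_j)$ be reduced. Every $f\in C_c(\G\backslash G)$ has the form $f(\G g')=\sum_{h\in\G}\wt f(hg')$ with $\wt f\in C_c(G)$. For a bounded Borel function $\theta$ on $N$ with compact support, set
$$
I_j(f,\theta):=\int_N\theta(n^{y_j})f(xn)\,dn .
$$
Thus $\omega_{T_j}(f)=I_j(f,1_{D_j})$. Write $hg_j=k_he^{v_h}n_h^{-1}$, suppressing the index $j$. Since $x=\G g_je^{-y_j}$, a left translation in $N$ gives
\begin{equation}\label{unfold}
I_j(f,\theta)=\sum_{h\in\G}J_j(h),\qquad
J_j(h):=\int_N\theta(n_hn^{y_j})\,\wt f(k_he^{v_h-y_j}n)\,dn .
\end{equation}
For fixed $\theta$ and $\wt f$ the terms are uniformly bounded. If $J_j(h)\ne0$, then $n_h$ and $v_h-y_j$ are bounded. Using $h=k_he^{v_h}n_h^{-1}g_j^{-1}$, then \eqref{vh} and the properness of $[\cdot,\cdot]$, we find that in this case
\begin{equation}\label{contribute}
\ka(h)=y_j+O(1),\text{ and $(h^{-1},g_j^+)$ lies in a fixed compact subset of }\Omega .
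\end{equation}

\begin{lem}\label{mass}
Let $(T_j)$ be reduced.
\begin{enumerate}
\item For every compact $Q$ there are $R,C$ such that $\omega_{T_j}(Q)\le CZ(y_j,R)$ for large $j$.
\item For every $R$ there are a compact $Q$ and $C$ such that $Z(y_j,R)\le C\omega_{T_j}(Q)$ for large $j$.
\end{enumerate}
\end{lem}
\begin{proof}
If $f\ge1_Q$, then $\omega_{T_j}(Q)\le I_j(f,1_{N_Q})$ by lemma \ref{local}. So (1) follows from \eqref{contribute}.

For (2), take a bounded open set $U\ni e$ in $N$ such that $U^2\subset D_j$ for large $j$. The set $O=\{\eta\in\La\setminus\{g_\infty^+\}:n_\eta\in U\}$ is open in $\La$ and contains $g_\infty^-$, and $\|\beta\|<C_1$ on $O$ for some $C_1$. By minimality there is a finite set $S\subset\G$ with $\La=\bigcup_{s\in S}s^{-1}O$.

For large $j$, every $\g$ counted by $Z(y_j,R)$ admits $s\in S$ such that $h=\g s^{-1}$ satisfies $n_h\in U$ and $\|v_h-\ka(h)\|<C_1$. Otherwise, take counterexamples with $\g\to\xi$ and $\g^{-1}\to\eta$, and choose $s$ with $s\eta\in O$. Lemma \ref{iwasawa} then gives a contradiction.

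These $h$ satisfy $\|v_h-y_j\|\le R'$ for a constant $R'$. Take $\wt f\ge0$ equal to one on $K\{e^v:\|v\|\le R'\}U$, and take $\theta=1_{D_j}$ in \eqref{unfold}. For large $j$ each such $h$ contributes at least $\vol(U)$. Hence $\omega_{T_j}(f)\ge\vol(U)Z(y_j,R)/|S|$.
\end{proof}

\begin{lem}\label{transfer}
Let $(T_j)$ be reduced, and suppose $\tau_j\Theta_{y_j}\to\Pi_u$ for some $\tau_j>0$. Then $\tau_j\omega_{T_j}$ converges to a positive multiple of $m_{u,Y}$.
\end{lem}
\begin{proof}
Define a Radon measure $\mu$ on $N$ by
$$
\mu(\theta):=\int_{\La\setminus\{g_\infty^+\}}\theta(n_\eta)e^{-\psi_u(\beta(\eta))}\,d\check\nu_u(\eta).
$$
It gives positive mass to every neighborhood of $e$, because $g_\infty^-\in\La=\supp\check\nu_u$. By (F4) it vanishes on proper subvarieties.

\step{Step 1. If $\theta\in C_c(N)$ and $f$ is $M$--invariant, then $\tau_jI_j(f,\theta)\to\mu(\theta)m_u(f)$.}

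\medskip
Take $\wt f$ to be $M$--invariant, and put $F(k^+,v)=\int_N\wt f(ke^vn)\,dn$. Define $\Phi\in C_c(\La^2\times\fa)$ by
$$
\Phi(\xi,\eta,v):=\theta(n_\eta)F(\xi,v+\beta(\eta)),\qquad\Phi(\xi,g_\infty^+,v):=0,
$$
and extend it to an element of $C_c(\ov\G{}^2\times\fa)$. We claim that
$$
\sup_{h\in\G}\bigl|J_j(h)-\Phi(h,h^{-1},\ka(h)-y_j)\bigr|\to0 .
$$
Both terms vanish unless $\|\ka(h)-y_j\|\le R$, for a fixed $R$. So it is enough to consider sequences with $(h,h^{-1},\ka(h)-y_j)\to(\xi,\eta,v)$. If $\eta\ne g_\infty^+$, then $J_j(h)\to\Phi(\xi,\eta,v)$ by lemma \ref{iwasawa}. If $\eta=g_\infty^+$, then $J_j(h)$ is eventually zero by \eqref{contribute}. This proves the claim. As $\tau_jZ(y_j,R)$ is bounded, we get $\tau_jI_j(f,\theta)\to\Pi_u(\Phi)=\mu(\theta)m_u(f)$.

\step{Step 2. There is $C_Y>0$ such that $\tau_jI_j(f,\theta)\to C_Y\mu(\theta)m_{u,Y}(f)$ for all $f\in C_c(\G\backslash G)$ and $\theta\in C_c(N)$.}

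\medskip
We may assume $\theta\ge0$. By step 1 the measures $\tau_jI_j(\cdot,\theta)$ are locally bounded. Let $m'$ be a limit point. It is carried by $Y$. Translating $f$ by $n_0\in N$ amounts to translating $\theta$ by $(n_0^{-1})^{y_j}$, which tends to $e$. So $m'$ is $N$--invariant.

By step 1, the average of the $M$--translates of $m'$ is $\mu(\theta)m_u$. Let $m'_\varrho$ be their average against a continuous probability density $\varrho$ supported in $M^\circ$. This measure is $N$--invariant and at most $\|\varrho\|_\infty\mu(\theta)m_{u,Y}$. By (F5) it is a multiple of $m_{u,Y}$. Testing on a fixed $M$--invariant $f_0\ge0$ with $m_{u,Y}(f_0)>0$ shows that the multiple is $C_Y\mu(\theta)$, where $C_Y=m_u(f_0)/m_{u,Y}(f_0)$. Now shrink the support of $\varrho$ to $\{e\}$.

\step{Step 3. Passing to balls.}

\medskip
Fix a compact $Q$. Take $0\le\theta_0\le1$ in $C_c(N)$, equal to one on $N_Q$ and near $e$. For $f\ge0$ supported in $Q$, lemma \ref{local} gives $\omega_{T_j}(f)=I_j(f,\theta_01_{D_j})$.

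Let $p=\max p_i$. Since $p_i(e)=0$, each $\{p_i=1\}$ is a proper subvariety, so $\mu\{p=1\}=0$. Given $\e>0$, we can therefore find $\theta^\pm\in C_c(N)$ with $\mu(\theta^+-\theta^-)<\e$ such that $\theta_01_{\{p\le1\}}$, and $\theta_01_{D_j}$ for all large $j$, lie between $\theta^-$ and $\theta^+$. By step 2,
$$
\tau_j\omega_{T_j}(f)\to C_Y\,\mu(\theta_01_{\{p\le1\}})\,m_{u,Y}(f).
$$
The constant is positive. It is the same for all large $Q$, because the left side does not involve $Q$.
\end{proof}

\section{Proof that a Generic Point has Asymptotic Direction in $\inte\cL$}

We treat an arbitrary sequence $T_j\to\infty$, with $y_j=y(t(T_j))$ as above.

\begin{prop}\label{converse}
Suppose $\tau_j\omega_{T_j}\to m$ for some $\tau_j>0$ and a non-zero Radon measure $m$. Then $y_j/\|y_j\|$ converges to some $u\in\inte\cL$, and $m$ is a multiple of $m_{u,Y}$.
\end{prop}

Call a sequence $y_j\to\infty$ in $\fa$ {\em tame} if there is $R_0>0$ such that $Z(y_j,R_0)>0$ for large $j$, and
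$$
\limsup_{j\to\infty}\frac{Z(y_j,R)}{Z(y_j,R_0)}<\infty\quad\text{for every }R .
$$

\begin{lem}[Key Lemma]\label{key}
Let $(y_j)$ be any tame sequence with $y_j/\|y_j\|\to u$. Then $u\in\inte\cL$, and $\Theta_{y_j}/Z(y_j,R_0)$ converges to a positive multiple of $\Pi_u$.
\end{lem}

We first deduce the proposition. Pass to any reduced subsequence, with limiting direction $u$. Since $m\ne0$, there is a compact $Q'$ with $\liminf\tau_j\omega_{T_j}(Q')>0$. Let $R_0$ be the radius which lemma \ref{mass}(1) assigns to $Q'$. Given $R$, let $Q$ be the set from lemma \ref{mass}(2). Since $\tau_j\omega_{T_j}(Q)$ is bounded, for large $j$ we have
$$
Z(y_j,R)\le C\omega_{T_j}(Q)\le C'\omega_{T_j}(Q')\le C''Z(y_j,R_0).
$$
So $(y_j)$ is tame. By the key lemma and lemma \ref{transfer}, $u\in\inte\cL$ and $m$ is a multiple of $m_{u,Y}$.

Right translation by $e^w\in A$ multiplies the $m_{u,Y}$--measure of a set by $e^{\psi_u(w)}$ times a factor independent of $u$. Thus $m$ determines $\psi_u$, and by (F2) it determines $u$. All reduced subsequences therefore have the same direction, and proposition \ref{converse} follows.

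It remains to prove the key lemma. This takes two preparations.

\subsection*{Preparations I: The Distribution of the Cuts}
A pair $(a,b)\in\G^2$ with $a^{-1}b=\g$ describes a way to cut $\g$ in two. Define a measure on $\Omega$ by
$$
c_\g:=\frac1{|\g|+1}\sum_{a^{-1}b=\g}\delta_{(a,b)} .
$$
It is invariant under the diagonal action of $\G$. If $(a|b)$ is bounded, then $a^{-1}$ is within bounded distance of a fixed geodesic from $e$ to $\g$. So $\sup_\g c_\g(Q)<\infty$ for every compact $Q\subset\Omega$, and the closure $\cC$ of $\{c_\g\}$ is compact and metrizable.

Note that $c_\g(Q_0)\ge1$. For $a,b\in\G$, the open sets $\{a\}\times\ov\G$ and $\ov\G\times\{b\}$ have mass $1/(|\g|+1)$. Hence every limit of $c_\g$ as $\g\to\infty$ is a non-zero $\G$--invariant measure carried by $\Omega\cap\La^2$.

Put $z(\g):=(c_\g,\g,\g^{-1})\in\cC\times\ov\G{}^2$, and fix a metric on this compact space. For $h\in\G$ let $\Omega_h:=\{(a,b)\in\Omega:(a,hb)\in\Omega\}$. The next lemma says that $z$ hardly notices the insertion of one block.

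\begin{lem}\label{stable}
Fix $h\in\G$.
\begin{enumerate}
\item As $\g\to\infty$, $c_{h\g}-c_\g\to0$ and $c_{\g h}-c_\g\to0$.
\item If $(a,b)\in\G^2$ stays in a compact subset of $\Omega_h$ and $|a|,|b|\to\infty$, then $|a^{-1}hb|=|a^{-1}b|+O(1)$ and $\dist(z(a^{-1}hb),z(a^{-1}b))\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $\phi\in C_c(\Omega)$, and let $S(\g)=(|\g|+1)c_\g(\phi)$. We claim that if $\g=\g_1\g_2\to\infty$ and $(\g_1^{-1}|\g_2)$ is bounded, then
\begin{equation}\label{Sadd}
S(\g)=S(\g_1)+S(\g_2)+o(|\g|).
\end{equation}
The difference $S(\g)-S(\g_1)-S(\g_2)$ equals
$$
\sum_{q\in\G}\bigl[\phi(q^{-1},q^{-1}\g)-\phi(q^{-1},q^{-1}\g_1)-\phi(q^{-1}\g_1,q^{-1}\g)\bigr].
$$
Only points $q$ within bounded distance of the geodesic from $e$ to $\g_1$, or of the geodesic from $\g_1$ to $\g$, contribute. There are $O(|\g|)$ of them.

Suppose $q$ is near the first geodesic and $|q^{-1}\g_1|\ge L$. Then $(q^{-1}\g_1|q^{-1}\g)\ge L-O(1)$. For large $L$ the third term vanishes, and the first two differ by at most $\e$, because $\phi$ is uniformly continuous on $\ov\G{}^2$. The second geodesic is symmetric. The number of $q$ with $|q^{-1}\g_1|<L$ depends only on $L$. This proves \eqref{Sadd}, and (1) is a special case.

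In (2), both $a^{-1}b$ and $a^{-1}hb$ have length $|a|+|b|+O(1)$. Apply \eqref{Sadd} to $a^{-1}\cdot b$, to $a^{-1}\cdot hb$ and to $h\cdot b$ to compare the first coordinates of $z$. The geodesics from $e$ to $a^{-1}b$ and to $a^{-1}hb$ both pass near $a^{-1}$, so the second coordinates are close. The geodesics to their inverses both pass near $b^{-1}$, so the third coordinates are close.
\end{proof}

\subsection*{Preparations II: Inserting a Block}
Define a continuous map $\Delta_h:\Omega_h\to\fa$ by
$$
\Delta_h(a,b):=\s(h,b)+[a,b]-[a,hb].
$$
For $a,b\in\G$ it equals $\ka(a^{-1}hb)-\ka(a^{-1}b)$. For a function $\phi$ on $\Omega_h$, put $\phi^h(a,b):=\phi(a,h^{-1}b)$. We enrich $\Theta_y$ to the measure
$$
\wh\Theta_y:=\sum_{\g\in\G}\delta_{(z(\g),\,\ka(\g)-y)}\quad\text{on }\cC\times\ov\G{}^2\times\fa ,
$$
and write points of this space as $(z,v)=(c,\xi,\eta,v)$.

\begin{lem}\label{exchange}
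Let $(y_j)$ be tame, and suppose $\wh\Theta_{y_j}/Z(y_j,R_0)\to\wh\Theta$. Let $h\in\G$.
\begin{enumerate}
\item For all $\phi\in C_c(\Omega_h)$ and $F\in C_c(\cC\times\ov\G{}^2\times\fa)$,
$$
\int c(\phi^h)F(z,v)\,d\wh\Theta=\iint\phi(a,b)F(z,v+\Delta_h(a,b))\,dc(a,b)\,d\wh\Theta(z,v).
$$
\item $\wh\Theta$ is invariant under the maps which send $(c,\xi,\eta,v)$ to
$$
(c,h\xi,\eta,v+\s(h,\xi))\quad\text{and to}\quad(c,\xi,h\eta,v+\iota\s(h,\eta)).
$$
\end{enumerate}
\end{lem}
\begin{proof}
(1) Both sides integrate continuous functions with compact support against $\wh\Theta$. Replace $\wh\Theta$ by $\wh\Theta_{y_j}$, and write $\g=a^{-1}b$, $\g'=a^{-1}hb$. The left and right sides become
$$
\sum_{a,b\in\G}\frac{\phi(a,b)}{|\g'|+1}F(z(\g'),\ka(\g')-y_j),\qquad
\sum_{a,b\in\G}\frac{\phi(a,b)}{|\g|+1}F(z(\g),\ka(\g')-y_j).
$$
Since $\Delta_h$ is bounded on $\supp\phi$, all non-zero terms have $\|\ka(\g)-y_j\|\le R$ for a fixed $R$. Each such $\g$ comes from $O(|\g|)$ pairs $(a,b)\in\supp\phi$, and $|\g'|=|\g|+O(1)$ for all of them.

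Fix $\e>0$. By lemma \ref{stable} there is $L$ such that the two values of $F$ differ by at most $\e$ when $|a|,|b|\ge L$. For each $\g$ the number of remaining pairs is bounded in terms of $L$. So the two sums differ by at most $(C\e+o(1))Z(y_j,R)$. Divide by $Z(y_j,R_0)$, use tameness, and let $j\to\infty$ and then $\e\to0$.

(2) The map $\g\mapsto h\g$ permutes $\G$. By lemma \ref{stable}(1), it sends the atom of $\g$ to a point within $o(1)$ of
$$
(c_\g,h\g,\g^{-1},\ka(\g)-y_j+\s(h,\g)).
$$
Tameness lets us pass to the limit as in (1). For the second map use $\g\mapsto\g h^{-1}$ and $\ka(\g h^{-1})-\ka(\g)=\iota\s(h,\g^{-1})$.
\end{proof}

\subsection*{Proof of the Key Lemma}
By tameness, the measures $\wh\Theta_{y_j}/Z(y_j,R_0)$ are locally bounded. They have mass one on the compact set $\{\|v\|\le R_0\}$. Pass to any subsequence along which they converge. The limit $\wh\Theta$ is non-zero.

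Disintegrate $\wh\Theta=\int\delta_c\otimes\Theta^c\,d\mathbb P(c)$, where $\mathbb P$ is a probability measure on $\cC$ and the $\Theta^c$ are non-zero Radon measures on $\La^2\times\fa$. For $F\in C_c(\ov\G{}^2\times\fa)$ put $F_w(\xi,\eta,v):=F(\xi,\eta,v+w)$. Apply lemma \ref{exchange} to countable dense families of test functions. For $\mathbb P$--almost every $c$ we obtain the following properties.
\begin{enumerate}
\item[(a)] For all $h\in\G$, $\phi\in C_c(\Omega_h)$ and $F$,
\begin{equation}\label{identity}
c(\phi^h)\,\Theta^c(F)=\int\phi(a,b)\,\Theta^c(F_{\Delta_h(a,b)})\,dc(a,b).
\end{equation}
\item[(b)] $\Theta^c$ is invariant under the maps of $\La^2\times\fa$ in lemma \ref{exchange}(2).
\item[(c)] There are $\g_j\in\G$ with $c_{\g_j}\to c$ and $\ka(\g_j)=y_j+O(1)$.
\end{enumerate}
Property (c) holds because every point of $\supp\wh\Theta$ is a limit of atoms of $\wh\Theta_{y_j}$. Fix such a $c$.

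\step{Step 1. The support of $c$ is $\Omega\cap\La^2$.}

\medskip
Suppose $(a,b)\in\supp c$ and $hb\ne a$. Take $\phi\ge0$ supported near $(a,b)$ and positive there, and $F\ge0$ with $\Theta^c(F_{\Delta_h(a,b)})>0$. Then \eqref{identity} gives $c(\phi^h)>0$. Thus $(a,hb)\in\supp c$. By minimality, the support contains $\{a\}\times(\La\setminus\{a\})$. It is also non-empty and invariant under the diagonal action, so a second use of minimality completes the step.

\step{Step 2. There are $\psi\in\fa^*$ and a finite measure $\pi$ on $\La^2$ such that $\Theta^c=\pi\otimes e^{\psi(v)}dv$, and for all $h\in\G$ and all Borel $\phi\ge0$ on $\Omega_h$,}
\begin{equation}\label{gibbs}
c(\phi^h)=\int\phi\,e^{-\psi(\Delta_h)}\,dc .
\end{equation}

Fix $F'$ with $\Theta^c(F')=1$. By \eqref{identity}, the continuous function
$$
\Theta^c(F_{\Delta_h})-\Theta^c(F'_{\Delta_h})\,\Theta^c(F)
$$
on $\Omega_h$ has integral zero against every $\phi\,dc$. By step 1 it vanishes on $\Omega_h\cap\La^2$.

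Let $H$ be the set of $w\in\fa$ such that the translate of $\Theta^c$ by $w$ is a multiple of $\Theta^c$. This is a closed subgroup, and we have just shown that it contains $\Delta_h(\Omega_h\cap\La^2)$. In particular it contains $\Delta_h(\xi_h^-,\xi_h^+)=\lambda(h)$ for every $h\ne e$. By (F1), $H=\fa$.

The multiplier is a continuous positive character. So $\Theta^c(F_w)=e^{-\psi(w)}\Theta^c(F)$ for a linear form $\psi$. Then $e^{-\psi(v)}\Theta^c$ is translation invariant, and has the form $\pi\otimes dv$. Substitution in \eqref{identity} gives \eqref{gibbs} for continuous $\phi$, and hence for Borel $\phi$.

\step{Step 3. There is a unit vector $u'\in\inte\cL$ such that $\psi=\psi_{u'}$ and $\Theta^c$ is a multiple of $\Pi_{u'}$.}

\medskip
By (b) and step 2, $\pi(\cdot\times E)$ is $\psi$--conformal for every Borel $E\subset\La$, and $\pi(\La\times\cdot)$ is $\psi\circ\iota$--conformal. Since $\pi\ne0$, (F3) shows that $\psi=\psi_{u'}$ for some $u'$, and that $\pi$ is a multiple of $\nu_{u'}\otimes\check\nu_{u'}$.

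\step{Step 4. For $h\in\G$, let $E_h\subset Q_0$ be the closure of
$$
\{(a,hb):a,b\in\G,\ |a^{-1}hb|=|a|+|h|+|b|\}.
$$
Then $c(E_h)\le Ce^{-\psi(\ka(h))}$, with $C$ independent of $h$.}

\medskip
We exchange the block $h$ for a bridge. For $s\in\fB$ let
$$
E_{h,s}:=\{(a,sb)\in Q_1:(a,hb)\in E_h\}\subset\Omega_{hs^{-1}} .
$$
By \eqref{bridge}, $E_h$ is covered by the images of these sets under the maps $(a,b')\mapsto(a,hs^{-1}b')$. If $(a,sb)\in E_{h,s}$, then $(a,hb)$ and $(h^{-1},b)$ lie in $Q_0$. Therefore, uniformly in $h$,
$$
\Delta_{hs^{-1}}(a,sb)=\s(h,b)-\s(s,b)+[a,sb]-[a,hb]=\ka(h)+O(1).
$$
Now \eqref{gibbs} gives $c(E_h)\le C|\fB|\,c(Q_1)\,e^{-\psi(\ka(h))}$.

\step{Step 5. $u'=u$.}

\medskip
Take $\g_j$ from (c), and a geodesic word for it, of length $n_j$. Fix $\ell\ge1$, and let $h_0,\ldots,h_{n_j-\ell}$ be the successive subwords of length $\ell$. Apply \eqref{add} to the blocks whose indices lie in one residue class mod $\ell$, and then average over the classes. This gives
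$$
\frac{\ka(\g_j)}{n_j}=\frac1{n_j}\sum_{i=0}^{n_j-\ell}\frac{\ka(h_i)}{\ell}+O\Bigl(\frac1\ell+\frac\ell{n_j}\Bigr).
$$
A given element $h$ occurs among the $h_i$ at most $(n_j+1)c_{\g_j}(E_h)$ times. Since $E_h$ is compact, $\limsup_jc_{\g_j}(E_h)\le c(E_h)$.

Let $\cD$ be an open convex cone containing $u'$. The terms with $\ka(h_i)\in\cD$ have their sum in $\ov\cD$, and every $\ka(h_i)/\ell$ is $O(1)$. By step 4,
$$
\limsup_{j\to\infty}\dist\Bigl(\frac{\ka(\g_j)}{n_j},\ov\cD\Bigr)\le\frac C\ell+C\sum_{|h|=\ell,\ \ka(h)\notin\cD}e^{-\psi_{u'}(\ka(h))} .
$$
By \eqref{offcone}, the right side tends to zero as $\ell\to\infty$. On the left, $\|\ka(\g_j)\|\asymp n_j$ and the direction of $\ka(\g_j)$ tends to $u$. Hence $u\in\ov\cD$. As $\cD$ was arbitrary, $u=u'$.

\medskip
We conclude that $u\in\inte\cL$, and that almost every $\Theta^c$ is a multiple of $\Pi_u$. Since $\cC$ is compact, we may forget the first coordinate. Thus every limit point of $\Theta_{y_j}/Z(y_j,R_0)$ is a multiple of $\Pi_u$. The set $\{\|v\|=R_0\}$ is $\Pi_u$--null, so the multiple is always $1/\Pi_u\{\|v\|\le R_0\}$. This proves the key lemma.\hfill$\Box$

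\section{Proof that a Point with Asymptotic Direction in $\inte\cL$ is Generic}

Again let $T_j\to\infty$ be arbitrary, with $y_j=y(t(T_j))$.

\begin{prop}\label{direct}
If $y_j/\|y_j\|\to u\in\inte\cL$, then $\tau_j\omega_{T_j}\to m_{u,Y}$ for suitable $\tau_j>0$.
\end{prop}

The key lemma has already identified the possible limits. What is missing is compactness.

\subsection*{Moving Blocks to the End}
The following lemma holds for arbitrary sequences in $\fa$.

\begin{lem}\label{tame}
If $y_j\to\infty$ and $y_j/\|y_j\|\to u\in\inte\cL$, then $(y_j)$ is tame.
\end{lem}
\begin{proof}
We must correct an error of size $R$ in $\ka(\g)$ at bounded cost. Changing a suffix of $\g$ may not be enough, because the direction of the suffix can be near $\partial\cL$. We therefore remove blocks sampled from the whole word. Their total direction is close to $u$, which leaves room to replace them by one corrected block.

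\step{Step 1. There are an open cone $\cD\ni u$ and $R_1>0$ such that every vector of $\cD$ is within $R_1$ of $\ka(\G)$.}

\medskip
The rays through $\lambda(\G)$ are dense in $\cL$. So we can choose $b_1,\ldots,b_d\in\G$ whose Jordan projections form a basis of $\fa$ in which $u$ has positive coordinates. Let $\cD$ be the cone of vectors with positive coordinates. By \eqref{glue} and lemma \ref{basic}(3),
$$
\ka(b_1^{n_1}*\cdots*b_d^{n_d})=\sum n_i\lambda(b_i)+O(1)\qquad(n_i\ge0).
$$
This proves the step.

Let $R_0$ be $R_1$ plus the error bound for $\ka$ in \eqref{glue}. Since $y_j\in\cD$ for large $j$, we have $Z(y_j,R_0)>0$. Fix $R$, and a large integer $\ell$ to be chosen below. In the rest of the proof, constants depend on $\ell$ or $R$ only when they carry the subscript $\ell$, and $j$ is large in terms of both.

\step{Step 2. Construction of the corrected words.}

\medskip
Suppose $\|\ka(\g)-y_j\|\le R$. Fix a geodesic word for $\g$, and cut it as $h_1\cdots h_qh'$ with $|h_i|=\ell$ and $|h'|<\ell$. Then $q\asymp\|y_j\|/\ell$. For a set $I\subset\{1,\ldots,q\}$ with $\ell$ elements, delete the blocks $h_i$, $i\in I$. This leaves $\ell+1$ pieces $a_0,\ldots,a_\ell$, some of which may be empty. Put $\g_I:=a_0*\cdots*a_\ell$. By \eqref{add} and \eqref{glue},
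$$
\ka(\g)-\ka(\g_I)=\sum_{i\in I}\ka(h_i)+O(\ell).
$$

Choose $I$ uniformly at random. The sum on the right has mean $\frac\ell q\ka(\g)+O(\ell)$. Since we sample without replacement, its variance is at most $\ell\max_i\|\ka(h_i)\|^2=O(\ell^3)$. By Chebyshev's inequality, at least half of the sets $I$ satisfy
$$
y_j-\ka(\g_I)=\tfrac\ell q\,\ka(\g)+O(\ell^{3/2}+R).
$$
Call these sets {\em good}. The main term has norm $\asymp\ell^2$, and its direction tends to $u$. We can therefore fix $\ell$ so that $y_j-\ka(\g_I)\in\cD$ for all good $I$ and all large $j$.

By step 1, there is $w\in\G$ such that $\ka(w)$ is within $R_1$ of $y_j-\ka(\g_I)$. It has length $O_\ell(1)$. The element $\g^*:=\g_I*w$ satisfies $\|\ka(\g^*)-y_j\|\le R_0$.

\step{Step 3. The map $(\g,I)\mapsto\g^*$ is at most $C_\ell\|y_j\|^\ell$ to one.}

\medskip
Given $\g^*$, there are $O_\ell(1)$ possibilities for $\g_I$. Consider the partial products $P_i=a_0*\cdots*a_i$ for $0\le i<\ell$. By \eqref{glue},
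$$
|P_i|+|P_i^{-1}\g_I|\le\sum_{k=0}^{\ell}|a_k|+O(\ell)\le|\g_I|+O(\ell).
$$
So $P_i$ is within $O(\ell)$ of a fixed geodesic from $e$ to $\g_I$, and has $O_\ell(\|y_j\|)$ possible values. The bridges and the deleted blocks have $O_\ell(1)$ possible values. These data determine the pieces $a_i$, and hence $\g$. The lengths of the pieces determine $I$.

\medskip
Each $\g$ has at least $\frac12\binom q\ell\ge C_\ell^{-1}\|y_j\|^\ell$ good sets. Counting the pairs $(\g,I)$ in two ways gives $Z(y_j,R)\le C_\ell^2Z(y_j,R_0)$.
\end{proof}

\subsection*{Proof of Proposition \ref{direct}}
Fix $f_0\ge0$ in $C_c(\G\backslash G)$ with $m_{u,Y}(f_0)=1$. Along every reduced subsequence, lemmas \ref{tame}, \ref{key} and \ref{transfer} show that $\omega_{T_j}(f_0)>0$ eventually, and that $\omega_{T_j}/\omega_{T_j}(f_0)\to m_{u,Y}$. Every subsequence has a reduced subsequence, so the whole sequence converges.\hfill$\Box$

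\subsection*{Proof of Theorem \ref{main}}
The point $x$ is generic for $m$ iff suitable positive multiples of $\omega_T$ converge to $m$. The range of $t(\cdot)$ has bounded gaps, and $y(t+1)-y(t)$ is bounded. So $\Xi(x)=u$ iff the direction of $y(t(T))$ tends to $u$ as $T\to\infty$. Now apply propositions \ref{converse} and \ref{direct} to all sequences $T_j\to\infty$.\hfill$\Box$

\subsection*{Proof of Corollary \ref{cor}}
The endpoints of the geodesic rays from $e$ through $h$ form a set $hE$ with $\{h^{-1}\}\times E\subset Q_0$. On $E$ we have $\s(h,\cdot)=\ka(h)+O(1)$, so $\nu_u(hE)\le Ce^{-\psi_u(\ka(h))}$. Let $\cD\ni u$ be an open cone. By \eqref{offcone} and the Borel--Cantelli lemma, for $\nu_u$--almost every endpoint we have $\ka(\g(t))\in\cD$ for all large $t$. Hence $\Xi=u$ almost everywhere for $m_u$, and the first statement follows.

Let $h\ne e$. By lemma \ref{basic}(3), the rays which end in the dense set $\G\xi_h^+$ have asymptotic direction $u_h=\lambda(h)/\|\lambda(h)\|$. Rays with nearby endpoints stay within bounded distance of each other for a long time. So for all $\e$ and $t_0$ there is an open dense set of endpoints for which the direction of $\ka(\g(t))$ is $\e$--close to $u_h$ at some time $t\ge t_0$. Thus $u_h$ is an accumulation direction for a residual set of endpoints. If $\dim\fa\ge2$, then (F1) provides two elements $h$ with different $u_h$, so $\Xi$ fails to exist on a residual set.\hfill$\Box$

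\section{A Question}
The classification of measures in \cite{CK} extends to relatively Anosov groups, which may have cusps. Our argument uses the absence of cusps in two essential ways. It keeps the renormalized points $g(t)$ bounded, and it prevents the measures $c_\g$ from losing mass.

In rank one, cusp excursions do not destroy equidistribution \cite{DS,Sch}. In higher rank, a long excursion can change the direction of the Cartan projection. So it should affect which measure, if any, the orbit selects.

\subsection*{Question:} {\em For a relatively Borel Anosov group, is a point over the conical limit set generic exactly when its Cartan projections, suitably interpolated through the cusp excursions, have a limiting direction in $\inte\cL$?}

\begin{thebibliography}{GGKW}
\bibitem[ANSS]{ANSS} J. Aaronson, H. Nakada, O. Sarig, R. Solomyak, {\em Invariant measures and asymptotics for some skew products}, Israel J. Math. 128 (2002).
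\bibitem[Be1]{Be1} Y. Benoist, {\em Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997).
\bibitem[Be2]{Be2} Y. Benoist, {\em Propri\'et\'es asymptotiques des groupes lin\'eaires II}, Adv. Stud. Pure Math. 26 (2000).
\bibitem[BQ]{BQ} Y. Benoist, J.-F. Quint, {\em Random Walks on Reductive Groups}, Springer, 2016.
\bibitem[BPS]{BPS} J. Bochi, R. Potrie, A. Sambarino, {\em Anosov representations and dominated splittings}, J. Eur. Math. Soc. 21 (2019).
\bibitem[Bu]{Bu} M. Burger, {\em Horocycle flow on geometrically finite surfaces}, Duke Math. J. 61 (1990).
\bibitem[CK]{CK} I. Choi, D. M. Kim, {\em Classification of horospherical invariant measures in higher rank: The full story}, preprint (2026).
\bibitem[CS]{CS} M. Chow, P. Sarkar, {\em Local mixing of one-parameter diagonal flows on Anosov homogeneous spaces}, Int. Math. Res. Not. (2023).
\bibitem[CE]{CE} K. L. Chung, P. Erd\H{o}s, {\em Probability limit theorems assuming only the first moment I}, Mem. Amer. Math. Soc. 6 (1951).
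\bibitem[DS]{DS} S. G. Dani, J. Smillie, {\em Uniform distribution of horocycle orbits for Fuchsian groups}, Duke Math. J. 51 (1984).
\bibitem[DoS]{DoS} D. Dolgopyat, O. Sarig, {\em Generic points on the staircase and irregularities in uniform distribution}, arXiv:2609.33590.
\bibitem[ELO]{ELO} S. Edwards, M. Lee, H. Oh, {\em Anosov groups: local mixing, counting and equidistribution}, Geom. Topol. 27 (2023).
\bibitem[F]{F} H. Furstenberg, {\em The unique ergodicity of the horocycle flow}, Lecture Notes in Math. 318, Springer, 1973.
\bibitem[GGKW]{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel, A. Wienhard, {\em Anosov representations and proper actions}, Geom. Topol. 21 (2017).
\bibitem[GR]{GR} Y. Guivarc'h, A. Raugi, {\em Actions of large semigroups and random walks on isometric extensions of boundaries}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007).
\bibitem[Ho]{Ho} M. Hochman, {\em On the ratio ergodic theorem for group actions}, J. London Math. Soc. 88 (2013).
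\bibitem[KLP]{KLP} M. Kapovich, B. Leeb, J. Porti, {\em A Morse lemma for quasigeodesics in symmetric spaces and Euclidean buildings}, Geom. Topol. 22 (2018).
\bibitem[Ke]{Ke} H. Kesten, {\em On the number of self-avoiding walks}, J. Math. Phys. 4 (1963).
\bibitem[KO]{KO} D. M. Kim, H. Oh, {\em Non-concentration property of Patterson--Sullivan measures for Anosov subgroups}, Ergodic Theory Dynam. Systems (2025).
\bibitem[LLLO]{LLLO} O. Landesberg, M. Lee, E. Lindenstrauss, H. Oh, {\em Horospherical invariant measures and a rank dichotomy for Anosov groups}, J. Mod. Dyn. 19 (2023).
\bibitem[LO1]{LO1} M. Lee, H. Oh, {\em Invariant measures for horospherical actions and Anosov groups}, Int. Math. Res. Not. (2023).
\bibitem[LO2]{LO2} M. Lee, H. Oh, {\em Ergodic decompositions of geometric measures on Anosov homogeneous spaces}, Israel J. Math. 260 (2024).
\bibitem[MO]{MO} A. Mohammadi, H. Oh, {\em Classification of joinings for Kleinian groups}, Duke Math. J. 165 (2016).
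\bibitem[PS]{PS} R. Potrie, A. Sambarino, {\em Eigenvalues and entropy of a Hitchin representation}, Invent. Math. 209 (2017).
\bibitem[Q]{Q} J.-F. Quint, {\em Mesures de Patterson--Sullivan en rang sup\'erieur}, Geom. Funct. Anal. 12 (2002).
\bibitem[Ra]{Ra} M. Ratner, {\em Raghunathan's topological conjecture and distributions of unipotent flows}, Duke Math. J. 63 (1991).
\bibitem[Ro]{Ro} T. Roblin, {\em Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).
\bibitem[Sam]{Sam} A. Sambarino, {\em The orbital counting problem for hyperconvex representations}, Ann. Inst. Fourier 65 (2015).
\bibitem[SS]{SS} O. Sarig, B. Schapira, {\em The generic points for the horocycle flow on a class of hyperbolic surfaces with infinite genus}, Int. Math. Res. Not. (2008).
\bibitem[Sch]{Sch} B. Schapira, {\em Equidistribution of the horocycles of a geometrically finite surface}, Int. Math. Res. Not. (2005).
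\end{thebibliography}

\end{document}
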